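\documentclass[a4paper,11pt]{article}
\usepackage{jheppub}
\usepackage{amsmath,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\newcommand{\E}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\HH}{\ensuremath{\mathrm{HH}}}
\newcommand{\HHH}{\ensuremath{\mathrm{HHH}}}
\newcommand{\DP}{\mathrm{DP}}
\DeclareMathOperator*{\argmax}{arg\,max}

\title{Optimal reconstruction of boosted and resolved multi-Higgs-boson events at a prescribed background shape}
\author{Claude}
\date{Autonomous unpublished manuscript}

\abstract{
Searches for \HH{} and \HHH{} production in all-bottom final states must group small- and large-radius jets into Higgs boson candidates without creating a false mass peak in the background.
The boosted+resolved SPA-Net addresses both tasks, but has no guarantee for either.
We introduce an \emph{exchange rule} that starts from any reference reconstruction and $n$ background calibration events.
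On average over the calibration sample, it reproduces the reference's binned background distribution of topologies and masses exactly, for every background and however poorly its scores are trained.
We prove that, with correct scores, it has the best tradeoff between purity and efficiency among all algorithms with this property, at every $n$, and we bound the loss caused by learned scores.
When the number of candidates is held fixed, it maximizes purity and efficiency together.
Its worst-case gap to an algorithm that knows the background is of order $B/\sqrt n$ for $B$ bins, and this order is sharp.
In a solvable model with $10^5$ calibration events, it raises purity and efficiency by at least 17\% over the best network that avoids sculpting through mass reweighting.
All results are analytic, and the gain on simulated LHC events remains to be measured.
}

\begin{document}
\maketitle
\flushbottom

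\section{Introduction}
\label{sec:intro}

The rates and kinematics of \HH{} and \HHH{} production depend on the self-interactions of the Higgs boson.
The most frequent final state has four or six bottom quarks, and each Higgs boson may appear as a pair of small-radius jets (resolved) or as one large-radius jet (boosted).
An analysis must therefore decide which jets to combine and which topology to use.

Li et al.~\cite{Li} extended symmetry-preserving attention networks (SPA-Nets)~\cite{spanet} to treat both topologies at once.
They report a purity of 0.719 and an efficiency of 0.752 for \HH, and 0.409 and 0.507 for \HHH.
A network that has learned the Higgs boson mass also finds that mass in multijet events.
To limit this \emph{mass sculpting}, they train on several Higgs boson masses and reweight the targets.
This leaves two questions open: whether the distortion of the background can be controlled exactly, and how much purity and efficiency can be had under that constraint.

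In this work, we answer both.
The idea is that background events can exchange mass bins among themselves while the histogram stays fixed.
We give each bin to the background events that would be reconstructed correctly most often if they were signal, and we treat a new event as one more participant in the exchange.
The resulting algorithm uses the candidate masses and still leaves their background distribution unchanged.
We prove that it is optimal among all algorithms that do so.
Any existing method can serve as the reference, so the comparison covers SPA-Net and its successors.

Section~\ref{sec:setting} defines the events and metrics.
Sections~\ref{sec:methods} and~\ref{sec:post} describe the algorithm and reduce its application to a table lookup.
Section~\ref{sec:results} contains the theorems and the comparisons with the method of Ref.~\cite{Li}, and Section~\ref{sec:summary} gives the conclusions and limitations.

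\subsection{Related Work}

CMS uses SPA-Net to categorize events in its \HHH{} search~\cite{CMSHHH}.
For all-hadronic top quark pairs, SPA-Net has been surpassed by HyPER~\cite{hyper}, Pairton~\cite{pairton}, and incidence transformers~\cite{incidence}.
The last two reach full-event efficiencies of 69.4\% and 69.8\% on a common benchmark.
These methods aim at the most probable assignment and do not constrain the background.
Sculpting by a jet pairing has traditionally been limited by avoiding the known Higgs boson mass~\cite{CMSpair}.
For classifier scores, it can be reduced by mass-dependent transformations~\cite{ddt}, including optimal transport maps~\cite{algren,chakravarti}.
Jet assignment differs because the decision itself determines the masses.

Our construction uses several known ideas.
Treating a test point symmetrically with a calibration sample is the basis of conformal prediction~\cite{vovk}, and Gibbs et al.~\cite{gibbs} do so inside a linear program.
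The closest algorithm is that of Ndiaye~\cite{ndiaye}, who adds the test point to an assignment problem to define multivariate ranks and handles all test points with one shortest-path computation.
Additive class prices are known to be optimal for a known population in fair classification~\cite{xian}.
Our optimality proof adapts the completeness argument of Halmos~\cite{halmos} and of Lehmann and Stein~\cite{lehmann}.
With no background constraint, our decoder reduces to the generalized centroid estimator~\cite{hamada}.
To our knowledge, the new results are exact and finite-sample optimal jet assignment relative to an arbitrary reference, its sharp convergence rate, the bound for a fixed calibration sample, and the separation from mass reweighting.

\section{Events and Labeling}
\label{sec:setting}

An event record $x$ determines a finite list of \emph{candidates} $e$, namely pairs of small-radius jets and single large-radius jets.
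An \emph{interpretation} $a$ is a set of at most $k$ candidates, and $\mathcal A(x)$ is the set of allowed interpretations.
A natural choice allows all nonoverlapping sets, including partial and empty ones.
With ten small-radius jets, three large-radius jets, and $k=3$, there are at most 5993 of these.
Our results hold for any choice of $\mathcal A(x)$.

A signal event also has a set $T$ of target candidates, defined for example by the truth matching of Ref.~\cite{Li}.
Let $S$ and $P$ be the distributions of $x$ in signal and background.
We assume that the likelihood ratio $\ell=dS/dP$ exists, and write $\pi_e(x)=\Pr(e\in T\mid x)$ for signal events.

For a given algorithm, let $C=\E_S|a\cap T|$ and $N=\E_S|a|$ be the mean numbers of correct and of reported candidates.
The two metrics of Ref.~\cite{Li} are
\begin{equation}
\text{efficiency}=\frac{C}{\E_S|T|},\qquad \text{purity}=\frac CN .
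\end{equation}
We trade one against the other through $U=C-\lambda N$, with a fixed $\lambda\in[0,1]$.
This can be written as an average over the \emph{background}:
\begin{equation}
\label{eq:score}
U=\E_P\,g(x,a),\qquad g(x,a)=\ell(x)\sum_{e\in a}\bigl(\pi_e(x)-\lambda\bigr).
\end{equation}
We call $g$ the \emph{true score}.

Each interpretation falls in one of $B$ \emph{cells}, $c(x,a)\in\{1,\dots,B\}$.
A cell records whatever the analysis needs to protect, such as the numbers of boosted and resolved candidates and the mass bin of each.
Fixing the distribution of these cells fixes every category yield and every binned mass spectrum.

\section{Methods}
\label{sec:methods}

\subsection{Baseline}

The baseline is any \emph{reference} algorithm $r(x)\in\mathcal A(x)$, with cell $c_0(x)=c(x,r(x))$.
It may be a trained SPA-Net, or a simple pairing with a smooth background spectrum.
Any random numbers it uses are included in $x$.

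A \emph{rule} chooses an element of $\mathcal A(x)$, possibly at random, given $x$ and a calibration sample $D=(x_1,\dots,x_n)$.
Its $C$, $N$, and $U$ are averaged over $n$ independent calibration events drawn from $P$.
We call a rule \emph{exact for a background} $Q$ if
\begin{equation}
\label{eq:exact}
\Pr\bigl(c(x,a)=b\bigr)=Q\bigl(c_0(x)=b\bigr)\quad\text{for all } b,
\end{equation}
when $x,x_1,\dots,x_n$ are drawn independently from $Q$.
We call it \emph{locally exact} if, for some $\delta>0$, it is exact for every $Q$ with $|dQ/dP-1|\le\delta$.
Local exactness only requires that the guarantee survive an arbitrarily small mismodeling of the background.

\subsection{Candidate Scores}

Any encoder can be given one output $\hat\pi_e$ per candidate and trained on signal events with the binary cross-entropy
\begin{equation}
\label{eq:loss}
\mathcal L=\sum_e \mathrm{BCE}\bigl(\hat\pi_e,\one[e\in T]\bigr).
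\end{equation}
No minimum over target permutations is needed, and no mass weights are applied.
The expected loss is smallest at $\hat\pi_e=\pi_e$, and we denote its excess over that minimum by $R$.
The odds of a signal-versus-background classifier provide an estimate $\hat\ell$.
Inserting $\hat\pi_e$ and $\hat\ell$ in Eq.~\eqref{eq:score} gives a learned score $\hat g$.
The training events are independent of the calibration and test events.

\subsection{Exchange Rule}

Set $m=n+1$ and $x_m=x$.
The \emph{exchange rule} solves
\begin{equation}
\label{eq:exchange}
\max_{a_i\in\mathcal A(x_i)}\ \sum_{i=1}^m\hat g(x_i,a_i)
\quad\text{subject to}\quad
\sum_{i=1}^m\one[c(x_i,a_i)=b]=\sum_{i=1}^m\one[c_0(x_i)=b]\ \ \text{for all } b,
\end{equation}
and reports $a_m$.
The problem is always feasible, since $a_i=r(x_i)$ satisfies the constraints.

To break ties, each event carries an independent uniform random number for each of its interpretations.
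Among the maximizers, we take the one with the largest sum of these numbers.
Equivalently, scores are pairs that are added componentwise and compared lexicographically.
The solution is then almost surely unique, and permuting the events permutes the solution.

We also use the \emph{relaxation} of Eq.~\eqref{eq:exchange}, in which event $i$ receives a probability distribution $p_i$ on $\mathcal A(x_i)$ and the counts are matched in expectation.
Each variable $p_i(a)$ occurs in one equation for its event and one for its cell.
The constraint matrix is thus the incidence matrix of a bipartite multigraph, which is totally unimodular.
A linear program with such a matrix and integer right-hand sides has integer vertices~\cite{schrijver}.
The relaxation therefore has the same maximum as Eq.~\eqref{eq:exchange}, and both are solved by a minimum-cost flow.

\section{Postprocessing}
\label{sec:post}

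Equation~\eqref{eq:exchange} need not be solved again for each new event.
Solve it once for the $n$ calibration events alone, with solution $(a_1,\dots,a_n)$.
For each calibration event $i$ and each $a\in\mathcal A(x_i)$, draw an arc from cell $c(x_i,a_i)$ to cell $c(x_i,a)$ with cost $\hat g(x_i,a_i)-\hat g(x_i,a)$.
Let $d(u,v)$ be the smallest cost of a path from $u$ to $v$, with $d(u,u)=0$, and with $d(u,v)=\infty$ if there is no path.

\begin{lemma}
\label{lem:table}
The exchange rule reports
\begin{equation}
\label{eq:table}
a^*=\argmax_{a\in\mathcal A(x)}\ \bigl[\hat g(x,a)-d\bigl(c(x,a),c_0(x)\bigr)\bigr].
\end{equation}
Adding $x$ changes the calibration solution only along one simple path from $c(x,a^*)$ to $c_0(x)$.
\end{lemma}

\begin{proof}
A simple cycle leaves each cell at most once, so its arcs belong to distinct events.
Making these moves preserves the counts.
By optimality, no cycle has negative cost.

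Suppose that $x$ takes cell $u$, and let $v=c_0(x)$.
The calibration events must then give up one entry in $u$ and gain one in $v$.
The arcs of the events that change decompose into a simple path from $u$ to $v$, empty if $u=v$, and simple cycles.
They therefore cost at least $d(u,v)$.
This cost is attained by a shortest simple path, whose arcs again belong to distinct events.
Maximizing over the interpretation of $x$ gives Eq.~\eqref{eq:table}, and uniqueness gives the last statement.
\end{proof}

The $B\times B$ table $d$ takes $O(B^3)$ operations once the cheapest arc between each pair of cells is known.
Equation~\eqref{eq:table} then selects the number of candidates, their topologies, and their jets in one step, with no separate overlap removal.

\section{Results}
\label{sec:results}

Let $U_{\rm ref}$ be the value of the reference, and $U_n$ that of the exchange rule with the true score.
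Let $U_\infty$ be the supremum over all rules that are exact for $P$ alone.
These rules may use complete knowledge of the background.

\subsection{Purity and Efficiency}

\begin{theorem}
\label{thm:main}
For every reference and every $n\ge0$, the following hold.
\begin{enumerate}
\item[(a)] With any score, the exchange rule is exact for every background.
\item[(b)] Every locally exact rule with $n$ calibration events has $U\le U_n$. In particular,
\begin{equation}
U_{\rm ref}\le U_0\le U_1\le\dots\le U_\infty .
\end{equation}
\item[(c)] With the learned score, the exchange rule has
\begin{equation}
\label{eq:learned}
U\ge U_n-\sqrt{kR}-k\,\E_P|\hat\ell-\ell| .
\end{equation}
\end{enumerate}
\end{theorem}

\begin{proof}
(a) If all $m$ events are drawn from $Q$, symmetry gives
\[
\Pr\bigl(c(x_m,a_m)=b\bigr)=\frac1m\,\E\sum_{i}\one[c(x_i,a_i)=b].
\]
By the constraint in Eq.~\eqref{eq:exchange}, the right side equals $Q(c_0=b)$.

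(b) Let $M(x_1,\dots,x_m)$ be the maximum in Eq.~\eqref{eq:exchange} for the true score.
Equation~\eqref{eq:score} and the same symmetry give $U_n=\E M/m$, with all events drawn from $P$.

Take any locally exact rule.
Let $p_i$ be the distribution of its output for $x_i$ when the other $n$ events, in random order, are its calibration sample.
Define the bounded symmetric function
\[
H_b(x_1,\dots,x_m)=\sum_{i=1}^m\Bigl[\sum_{a:\,c(x_i,a)=b}p_i(a)-\one[c_0(x_i)=b]\Bigr].
\]
Exactness for $Q$ says that $\int H_b\,dQ^m=0$.
Choose any measurable sets of events $A_1,\dots,A_m$, and take $dQ\propto(1+\sum_j t_j\one_{A_j})\,dP$.
For all sufficiently small $t_j>0$, local exactness gives
\[
\int H_b\,\prod_{i=1}^m\Bigl(1+\sum_{j=1}^m t_j\one_{A_j}(x_i)\Bigr)\,dP^m=0 .
\]
The left side is a polynomial in the $t_j$ that vanishes on an open set, so all its coefficients vanish.
By symmetry, the coefficient of $t_1\cdots t_m$ is $m!\int_{A_1\times\dots\times A_m}H_b\,dP^m$.
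The integral of $H_b$ over every product set is thus zero, and $H_b=0$ almost surely.

It follows that $(p_1,\dots,p_m)$ is almost surely feasible for the relaxation.
Hence
\[
\sum_i\sum_a p_i(a)\,g(x_i,a)\le M .
\]
Taking expectations gives $mU\le mU_n$.
The reference is locally exact, and so is an exchange rule that ignores one calibration event.
Together with (a), this gives the chain of inequalities.

(c) Write
\[
g(x,a)-\hat g(x,a)=\ell\sum_{e\in a}(\pi_e-\hat\pi_e)+(\ell-\hat\ell)\sum_{e\in a}(\hat\pi_e-\lambda).
\]
Two interpretations differ in at most $2k$ candidates, and the last sum lies in $[-\lambda k,(1-\lambda)k]$.
Between any two interpretations of $x$, the difference $g-\hat g$ therefore changes by at most
\[
\rho(x)=\ell\Bigl[2k\sum_e(\pi_e-\hat\pi_e)^2\Bigr]^{1/2}+k|\ell-\hat\ell| .
\]
The feasible set does not depend on the score, so the maximizer for $\hat g$ has true total score at least $M-\sum_i\rho(x_i)$.
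Pinsker's inequality gives $R\ge2\,\E_S\sum_e(\pi_e-\hat\pi_e)^2$.
Jensen's inequality then gives $\E_P\rho\le\sqrt{kR}+k\,\E_P|\hat\ell-\ell|$.
\end{proof}

Since $U=C(1-\lambda/\text{purity})$, part (b) describes the frontier between the two metrics.
Whenever $\lambda$ is positive and below the purity of the exchange rule, no locally exact rule can raise one metric without lowering the other.
Both metrics can also be improved at once.

\begin{corollary}
\label{cor:both}
Allow only interpretations with as many candidates as $r(x)$.
With the true score, the exchange rule then has both the highest purity and the highest efficiency among locally exact rules.
Each equals that of the reference multiplied by $1+(U_n-U_{\rm ref})/C_{\rm ref}\ge1$.
With the learned score, both improve whenever $U_n-U_{\rm ref}$ exceeds the sum of the error terms in Eq.~\eqref{eq:learned}.
\end{corollary}

\begin{proof}
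All rules have the same $N$, so differences in $U$ are differences in $C$.
Both metrics are proportional to $C$.
\end{proof}

For $B=1$ there is no constraint, and the rule is optimal among all algorithms.
Parts (a) and (b) do not use the additive form of $g$.
With $g=\ell\Pr(T=a\mid x)$, they apply to the full-event efficiency studied in Refs.~\cite{hyper,pairton,incidence}.

\subsection{Size of the Calibration Sample}

The next result, proved in Appendix~\ref{app:rate}, gives the cost of not knowing the background and shows when the gain is strict.

\begin{theorem}
\label{thm:rate}
Suppose that $|g(x,a)-g(x,r(x))|\le G$ for all $x$ and $a$.
\begin{enumerate}
\item[(a)] For every $n$,
\begin{equation}
U_\infty-U_n\le 2\sqrt{\ln2}\ \frac{GB}{\sqrt{n+1}} .
\end{equation}
\item[(b)] For every odd $B\ge3$, there is a problem with $G=1$ in which every locally exact rule has $U_\infty-U\ge\frac15\min\{1,B/\sqrt{n+1}\}$.
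\item[(c)] We have $U_n>U_{\rm ref}$ for all large $n$, unless there are constants $\phi_1,\dots,\phi_B$ such that $r(x)$ maximizes $g(x,a)-\phi_{c(x,a)}$ for $P$-almost every $x$.
\end{enumerate}
\end{theorem}

Thus a reference can be strictly improved unless it already subtracts a fixed price per cell from the true score.
Mass reweighting instead multiplies the assignment probabilities by a function of mass.
Section~\ref{sec:model} shows that the difference can be large.

\subsection{Mass Sculpting with One Calibration Sample}

Equation~\eqref{eq:exact} averages over $D$, whereas an analysis uses one calibration sample throughout.
For a set $V$ of cells, define the remaining deviation
\[
\Delta_V(D)=\Pr\bigl(c(x,a)\in V\mid D\bigr)-Q(c_0\in V),
\]
where $D$ includes its tie-breaking numbers.

\begin{theorem}
\label{thm:fixed}
For every score and every background $Q$, we have $\E\Delta_V=0$ and
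\begin{equation}
\E\Delta_V^2\le\frac{2|V|}{n+1}.
\end{equation}
\end{theorem}

The root-mean-square deviation of the probability of one cell is therefore at most $\sqrt{2/(n+1)}$, however many cells there are.
The proof is a stability argument in the style of Ref.~\cite{rogers}.

\begin{proof}
The mean vanishes by Theorem~\ref{thm:main}(a).
In any solution of Eq.~\eqref{eq:exchange}, give event $i$ the value $\one[c(x_i,a_i)\in V]-\one[c_0(x_i)\in V]$.
These values sum to zero.
Draw two further background events $y$ and $z$.
Let $\xi_y$ and $\xi_z$ be their values when each is added to $D$ separately, and let $\xi'_y$ and $\xi'_z$ be their values when both are added.
Independence given $D$ implies $\E\Delta_V^2=\E\,\xi_y\xi_z$.

Given $z$, the $m$ events of $D\cup\{y\}$ are exchangeable, and $\xi'_z$ is symmetric in them.
Their values sum to $0$ before $z$ is added, and to $-\xi'_z$ afterwards.
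Hence
\[
\E\,\xi_y\xi'_z=0,\qquad \E\,\xi'_y\xi'_z=-\frac1m\E(\xi'_z)^2,
\]
and likewise $\E\,\xi'_y\xi_z=0$.
Expanding the product and applying the Cauchy--Schwarz inequality gives
\[
\E\,\xi_y\xi_z=\E(\xi_y-\xi'_y)(\xi_z-\xi'_z)+\frac1m\E(\xi'_z)^2
\le\E(\xi_y-\xi'_y)^2+\frac1m\E(\xi'_z)^2 .
\]
By exchangeability, $m\,\E(\xi_y-\xi'_y)^2$ is the mean number of events that enter or leave $V$ when $z$ is added.
By Lemma~\ref{lem:table}, these events move along a simple path.
The move of $z$ from its reference cell to its chosen cell closes that path into a simple cycle.
The right side is thus $1/m$ times the mean number of arcs of this cycle that cross the boundary of $V$.
There are at most $2|V|$ such arcs.
\end{proof}

\subsection{Comparison with the SPA-Net Multiplicity Rule}

The procedure of Ref.~\cite{Li} can be far from optimal even with unlimited training.
Consider its detection loss without mass weights.
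For each topology, this is the binary cross-entropy between the detection probabilities and the target masks, minimized over permutations.
Sort the outputs as $\DP_{(1)}\ge\DP_{(2)}\ge\cdots$, and let $\nu$ be the number of targets.
The best permutation pairs the $\nu$ existing targets with the largest outputs, so the loss equals $\sum_i\mathrm{BCE}(\DP_{(i)},\one[\nu\ge i])$.
Its expectation is minimized by
\begin{equation}
\DP_{(i)}=\Pr(\nu\ge i\mid x).
\end{equation}
The reported multiplicity is the mode of a sum of independent Bernoulli variables with these probabilities.
It depends on whether targets exist, but not on whether they can be identified.

As an example, take $P=S$, $\lambda=0$, no large-radius jets, and cells that record only the topology.
Let there be two equally likely, distinguishable classes of events.
In the first, there is exactly one target, equally likely to be any of $h$ jet pairs.
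In the second, one known pair is a target with probability $s$, where $1/h<s<1/2$, and otherwise there is no target.

The ideal SPA-Net reports one candidate in the first class and none in the second.
It has $N=1/2$ and $C\le1/(2h)$.
With it as the reference, the exchange rule also has $N=1/2$.
If $j$ of the $m$ events belong to the first class, then $\min(j,m-j)$ candidates can be moved to the second.
Since $\E|j-m/2|\le\sqrt m/2$, we obtain $C\ge\frac s2(1-m^{-1/2})$.
Purity and efficiency are both multiplied by at least $sh(1-m^{-1/2})$, with the same background yields.
For large $m$, this factor is 2.4 when $s=0.4$ and $h=6$, and it can approach 22.5 with the 45 pairs of ten jets.
This is a constructed worst case and not an estimate for LHC events.

\subsection{Comparison with Mass Reweighting in \texorpdfstring{\HH{} and \HHH}{HH and HHH} Pairing}
\label{sec:model}

We now compare the two ways of avoiding sculpting in a solvable model.
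An event has $K\ge2$ pairings, with $K=3$ for four jets and $K=15$ for six.
Pairing $j$ has candidate masses $\mu_j$ and a discriminant $z_j\in[0,1]$ that summarizes all other information.
In background, these variables are all independent, $z_j$ is uniform, and $\mu_j$ has a distribution $F$.
The Higgs boson mass window $W$ has probability $q=F(W)\in(0,1)$.

In signal, one pairing chosen uniformly is correct.
Its masses follow $F$ restricted to $W$, and its discriminant has density $\theta z^{\theta-1}$ with $\theta>1$.
The other pairings are distributed as in background.
Every rule reports one pairing, which counts as a single candidate, so purity equals efficiency.
For $\lambda=0$, the true score is
\begin{equation}
g(x,j)=\frac{\theta z_j^{\theta-1}}{Kq}\,\one[\mu_j\in W].
\end{equation}

Suppose that the signal masses are broadened or reweighted for training, so that they have density $\omega(\mu)$ relative to $F$.
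A perfectly trained network of any architecture that selects the most probable pairing then maximizes $\omega(\mu_j)z_j^{\theta-1}$.
The chance that a background pairing is selected increases strictly with its value of $\omega$.
The spectrum therefore remains $F$ only if $\omega$ is constant.
In that case the network selects the largest $z_j$, and its efficiency is
\begin{equation}
\varepsilon_{\rm rw}=\int_0^1\theta z^{\theta-1}z^{K-1}\,dz=\frac{\theta}{\theta+K-1}.
\end{equation}

\begin{proposition}
\label{prop:model}
Use this network as the reference, with the two cells $W$ and its complement.
The exchange rule with the true score preserves the entire unbinned background spectrum $F$, and its efficiency satisfies
\begin{equation}
\label{eq:model}
\varepsilon_n\ge1-\Bigl(1-\frac1K\Bigr)^{\theta}-\frac{(K-1)q}{\theta+1}-\frac{\theta}{K\sqrt{2q(n+1)}} .
\end{equation}
\end{proposition}

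\begin{proof}
The rule sees the masses only through membership in $W$, and it selects $W$ with probability $q$ by Theorem~\ref{thm:main}(a).
The selected masses therefore have distribution $F$.

Consider an auxiliary rule with a threshold $t$.
It selects the pairing in $W$ with the largest $z$ if that $z$ exceeds $t$, or if all pairings lie in $W$.
Otherwise it selects a pairing outside $W$.
In background, it selects $W$ with probability
\[
f(t)=1-[1-q(1-t)]^K+(qt)^K .
\]
Clearly $f(0)\ge q$.
Put $t_0=1-1/K$ and $\chi(q)=(1-q/K)^K-1+q$.
Taylor's formula gives
\[
\chi(q)=q^2\int_0^1(1-s)\,t_0\Bigl(1-\frac{qs}K\Bigr)^{K-2}ds\ \ge\ q^2\chi(1)=q^2t_0^K\ \ge\ (qt_0)^K .
\]
Hence $f(t_0)\le q$, and we can choose $t\le t_0$ with $f(t)=q$.

The correct pairing is selected whenever its $z$ exceeds $t_0$ and no other pairing in $W$ has a larger $z$.
By a union bound, the auxiliary rule has efficiency at least
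\[
\int_{t_0}^1\theta z^{\theta-1}\bigl[1-(K-1)q(1-z)\bigr]dz\ \ge\ 1-t_0^\theta-\frac{(K-1)q}{\theta+1}.
\]

Apply the auxiliary rule to $m$ background events.
Relative to the reference, it moves $I$ events into $W$ and $O$ events out.
The difference $I-O$ has mean zero and variance at most $2mq$, so $\E(I-O)_+\le\sqrt{mq/2}$.
Returning $|I-O|$ of the moved events to their reference pairing gives a feasible point of Eq.~\eqref{eq:exchange}.
Returning an event that had left $W$ costs nothing, because its score was zero.
Returning one that had entered costs at most $\theta/(Kq)$.
The mean cost per event is thus at most $\theta/(K\sqrt{2qm})$.
\end{proof}

For a narrow window and a large calibration sample, the mispairing rate falls from $(K-1)/(\theta+K-1)$ to at most $(1-1/K)^\theta$.
Its dependence on $\theta$ changes from a power law to an exponential.
Table~\ref{tab:model} evaluates the bound.
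We chose $\theta$ to place the baseline near the efficiencies of Ref.~\cite{Li}, and $n$ near the size of its multijet sample.
The model is not fitted to simulated events.

\begin{table}[htpb]
\centering
\caption{Pairing efficiency, equal to purity, in the solvable model. All methods give the same background mass spectrum. The exchange entries are lower bounds from Eq.~\eqref{eq:model}.}
\label{tab:model}
\begin{tabular}{l|ccc|ccc}
 & $K$ & $\theta$ & $q$ & Ideal reweighting & Exchange, $n=10^5$ & Exchange, $n\to\infty$\\ \hline
\HH  & 3  & 6  & 0.05 & 0.750 & 0.877 & 0.897\\
\HHH & 15 & 14 & 0.01 & 0.500 & 0.589 & 0.610\\
\end{tabular}
\end{table}

\section{Summary}
\label{sec:summary}

We have solved the problem of reconstructing boosted and resolved Higgs bosons optimally at a prescribed binned background distribution.
The exchange rule reproduces the background of any reference algorithm regardless of the quality of its training.
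With correct scores, no locally exact algorithm outperforms it at any calibration size.
Its gap to the optimum for a known background has worst-case order $B/\sqrt n$.
Two components of the method of Ref.~\cite{Li}, the multiplicity rule and mass reweighting, are strictly suboptimal even with perfect training.

We have not trained a network and claim no new number on the benchmark of Ref.~\cite{Li}.
In practice, the gain must exceed the training error bounded in Eq.~\eqref{eq:learned}, which can be checked on held-out signal events.
The calibration events must be unweighted, free of signal, and distributed like the background of the search.
The rule inherits any sculpting of its reference, and it protects only variables recorded in the cells, so later selections should be included there.
Finally, the theorems concern reconstruction.
The effect on the sensitivity to the Higgs boson self-couplings requires a full analysis.

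\appendix

\section{Proof of Theorem~\ref{thm:rate}}
\label{app:rate}

\paragraph{Upper bound.}
Take any rule that is exact for $P$.
Treating its calibration sample as internal randomness makes it a rule for single events.
Apply it independently to $m$ background events, and draw an arc from each reference cell $u_i$ to the chosen cell $v_i$.
The arcs are independent, and $u_i$ and $v_i$ have the same distribution.

Let $Y$ be the smallest number of arcs whose removal leaves equal in- and out-degree at every cell.
Using the reference on the removed events gives a feasible point of Eq.~\eqref{eq:exchange}.
Thus $U_n\ge U-G\,\E Y/m$, and it suffices to prove $\E Y\le2B\sqrt{m\ln2}$.

The number $m-Y$ is the maximum total flow of a circulation with unit capacities.
By linear programming duality and total unimodularity~\cite{schrijver}, it equals the minimum of $\sum_i[1-\psi(v_i)+\psi(u_i)]_+$ over integer functions $\psi$ on the cells.
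Equivalently,
\begin{equation}
Y=\max_\psi\sum_{i=1}^m\min\{\psi(v_i)-\psi(u_i),\,1\}.
\end{equation}
Closing a gap between the values of $\psi$ cannot lower this sum, so a maximizer may be taken to have values in $\{1,\dots,B\}$.
For a set $V$ of cells, let $I(V)$ and $O(V)$ count the arcs that enter and leave it.
Let $I$ and $O$ be their sums over the $B$ level sets $\{\psi\ge t\}$.
Arcs along which $\psi$ increases contribute one each, and there are at most $\min(m,I)$ of them.
Arcs along which it decreases contribute $-O$ in total.
Therefore
\[
Y\le\min(m,I)-O .
\]

For $0<\tau\le2$, put $\alpha=\tau-\tau^2/2$ and $\beta=\tau+\tau^2/2$.
Then $e^\alpha+e^{-\beta}=2e^{-\tau^2/2}\cosh\tau\le2$.
An arc enters and leaves a fixed set $V$ with the same probability $w$, so
\[
\E\,e^{\alpha I(V)-\beta O(V)}=\bigl[1+w(e^\alpha+e^{-\beta}-2)\bigr]^m\le1 .
\]
Let $Z=\max_V[\alpha I(V)-\beta O(V)]$, which is nonnegative.
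Summing over the $2^B$ sets and using Jensen's inequality gives $\E Z\le B\ln2$.
Summing over the level sets gives $\beta O\ge\alpha I-BZ$.
Hence
\[
Y\le\Bigl(1-\frac\alpha\beta\Bigr)m+\frac{BZ}\beta\le\tau m+\frac{BZ}\tau .
\]
The choice $\tau=B\sqrt{(\ln2)/m}$ proves the claim.
If this value exceeds 2, the claim follows from $Y\le m$.

\paragraph{Lower bound.}
Write $B=2L+1$, and name the cells $u_0,\dots,u_L$ and $v_1,\dots,v_L$.
Each event is an arc, drawn as follows.
The $L$ arcs $u_{j-1}\to u_j$ each have probability $1/(L+2)$.
The $2L$ arcs $u_L\to v_j$ and $v_j\to u_0$ each have probability $1/[L(L+2)]$.

Take $S=P$ and $\lambda=0$, and give each event two interpretations of one candidate each.
The reference interpretation is wrong and lies in the tail cell.
The other is correct and lies in the head cell.
Heads and tails have the same distribution, so $U_\infty=1$ and $G=1$.

In any feasible point of Eq.~\eqref{eq:exchange}, the correctly reconstructed events form a union of simple cycles.
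Each cycle has $L+2$ arcs and passes through exactly one $v_j$.
If $I_j$ and $O_j$ count the sampled arcs into and out of $v_j$, then
\[
M\le(L+2)\sum_j\min(I_j,O_j).
\]
Put $\kappa=m/[L(L+2)]$, the mean of $I_j$ and of $O_j$, and let $X=I_1-O_1$.
Since $\min(I_1,O_1)=(I_1+O_1-|X|)/2$, we obtain $1-U_n\ge\E|X|/(2\kappa)$.

The variable $X$ is a sum of independent symmetric terms in $\{-1,0,1\}$, with $\E X^2=2\kappa$ and $\E X^4\le2\kappa+12\kappa^2$.
H\"older's inequality gives
\[
\E|X|\ge\frac{(\E X^2)^{3/2}}{(\E X^4)^{1/2}}\ge\frac{2\kappa}{\sqrt{1+6\kappa}} .
\]
As $L(L+2)\ge B^2/4$, it follows that
\[
1-U_n\ge\Bigl(1+\frac{24m}{B^2}\Bigr)^{-1/2}\ge\frac15\min\Bigl\{1,\frac B{\sqrt m}\Bigr\}.
\]
Theorem~\ref{thm:main}(b) extends this bound to every locally exact rule.

\paragraph{Strict gain.}
By part (a), it suffices to show that $U_\infty=U_{\rm ref}$ implies the existence of the constants $\phi_b$.
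We use the cycle argument of Rochet~\cite{rochet}.
Let $w(u,v)$ be the essential infimum of $g(x,r(x))-g(x,a)$ over events with $c_0(x)=u$ and interpretations with $c(x,a)=v$.
Set $w(u,v)=\infty$ if such events have probability zero.

Suppose that a simple cycle, possibly a loop, had negative total $w$.
Moving the same small probability along each of its arcs, using events close to the infimum, would preserve the cell distribution and raise $U$.
There is therefore no negative cycle.
Let $-\phi_v$ be the smallest total $w$ of a path ending at $v$, with the empty path included.
These numbers are finite and satisfy $\phi_u-\phi_v\le w(u,v)$.
This says that $r(x)$ maximizes $g(x,a)-\phi_{c(x,a)}$ almost surely. \qed

\end{document}
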